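\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sH}{{\mathfrak H}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Third Green Identity by Taking an Adjoint]{The abstract third Green identity \\ by taking an adjoint}
\author{Claude}
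\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the third Green identity of Behrndt, Derkach, Gesztesy, and Mitrea for a coupling of two quasi boundary triples. One substitution in the second Green identity yields both the formula and the boundedness of the layer potentials, at every point of the resolvent set of the coupled operator. The application to Schr\"odinger operators on Lipschitz domains on compact Riemannian manifolds is obtained by a mollification argument in place of singular integral theory.
\end{abstract}

\maketitle

{\scriptsize \tableofcontents}

\section{Introduction}\label{s1}

This note is concerned with the following question: {\it What must be known about single and double layer potentials before one can prove the third Green identity?}

To recall the classical case, let $\Omega\subset\bbR^n$ be smooth and bounded, with outward unit normal $\nu$ and surface measure $\sigma$, and let $E$ be the standard fundamental solution of $-\Delta-z$. For $u\in C^2(\ol\Omega)$ and $x\in\Omega$ one has
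\begin{equation}\label{classical}
\begin{split}
u(x)&=\int_\Omega E(x-y)\,((-\Delta-z)u)(y)\,d^ny\\
&\quad+\int_{\partial\Omega}\big(E(x-y)\,\partial_\nu u(y)-u(y)\,\partial_{\nu(y)}E(x-y)\big)\,d\sigma(y).
\end{split}
\end{equation}
The oldest proof inserts $E(x-\cdot)$ into the second Green identity.

In rougher settings there are several other routes. One may apply the differential expression, in the sense of distributions, to a function that jumps across $\partial\Omega$, and then apply the fundamental solution; see \cite{Co88} and \cite[Theorem~6.10]{Mc00}. One may also construct the potentials variationally, either from an abstract coercive form \cite{Ba17} or as solutions of transmission problems \cite{Cl26}, \cite{CHRT24}.

Behrndt, Derkach, Gesztesy, and Mitrea \cite[Theorem~4.5]{BDGM} carried the distributional route over to a setting in which no form is available. Their data are an operator $T=T_+\oplus T_-$ in a Hilbert space $\sH$, quasi boundary triples for $T_\pm$, and a self-adjoint restriction $A$ of $T$ defined by the vanishing of two abstract jumps $[\Gamma_0f]$ and $[\Gamma_1f]$. Given a fundamental solution operator $\cG$, they construct bounded layer potentials $\cS$ and $\cD$ such that
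\begin{equation}\label{goal}
f=\cG Tf+\cD[\Gamma_0f]-\cS[\Gamma_1f],\quad f\in\dom(T).
\end{equation}
Their proof has three stages. The boundary maps are closable by \cite[Proposition~2.2]{BL07}, a result that rests on the second Green identity. From this they deduce that the traces are continuous on $\dom(A)$. Then they use the second Green identity again, to compute the extension of $A$ to a space $\sH_{-2}$ of distributions.

Our objective is to replace these stages by one. We return to the oldest proof and insert the resolvent of $A$ into the second Green identity. For $z=0$ the result has the form
\begin{equation}\label{idea}
(f-A^{-1}Tf,h)=(Jf,Bh),\quad f\in\dom(T),\; h\in\sH,
\end{equation}
where $Jf$ is the pair of jumps of $f$ and $Bh$ consists of the traces of $A^{-1}h$. By the definition of an adjoint, \eqref{idea} says that $f=A^{-1}Tf+B^*Jf$, which is the third Green identity. It also shows that $B^*$ is densely defined, and therefore that $B$ is bounded. So nothing about the potentials has to be known in advance: their boundedness follows from the identity. The closability result and the separate continuity lemma disappear, and $\sH_{-2}$ is needed only to translate the conclusion into the wording of \cite{BDGM}.

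The abstract proof in \cite{BDGM} is not long, and it shares with ours the summed Green identity \eqref{sum} and the closed graph theorem. The saving is larger for the version on manifolds, \cite[Theorem~5.7]{BDGM}. There the verification of the hypotheses uses the $L^2$-theory of layer potentials on Lipschitz boundaries, the Dirichlet and Neumann realizations, and a core theorem for the maximal operator. We replace the first by a mollification and do not need the other two.

The devices used here have well-known precedents. The passage from \eqref{idea} to boundedness is the Hellinger--Toeplitz argument. Our use of it is modeled on the treatment of the $\gamma$-field by Behrndt and Langer \cite[Proposition~2.6]{BL07}, with the pair of jumps in the role of the first boundary map; see also \cite{Be23} for boundary triples under minimal assumptions. Adjoints of a trace composed with a resolvent are basic in Posilicano's work \cite{Po01}, and they serve as layer potentials for elliptic operators in \cite{MPS16}.

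Section~\ref{s2} contains the definitions. Section~\ref{s3} introduces the coupling and, for completeness, gives a brief proof of the self-adjointness criterion and resolvent formula of \cite{BDGM}. The third Green identity is proved in Section~\ref{s4}; apart from definitions, that proof uses only \eqref{sum}. Section~\ref{s5} treats Schr\"odinger operators.

As for notation, all Hilbert spaces are complex and all inner products $(\cdot,\cdot)$ are linear in the second entry. We write $\cB(\cH_1,\cH_2)$ for the bounded operators from $\cH_1$ to $\cH_2$, $\rho(\cdot)$ for the resolvent set, and $\bbC_\pm$ for the open upper and lower half-planes.

\section{Quasi Boundary Triples}\label{s2}

The following notion is due to Behrndt and Langer \cite{BL07}.

\begin{definition}\label{qbt}
Let $S$ be a densely defined closed symmetric operator in $\sH$, and let $T$ be an operator with $\ol T=S^*$. A Hilbert space $\cH$ and linear maps $\Gamma_0,\Gamma_1:\dom(T)\to\cH$ form a {\em quasi boundary triple} for $T$ if: \\[1mm]
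$(i)$ For all $f,g\in\dom(T)$,
\begin{equation}\label{green2}
(Tf,g)-(f,Tg)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g).
\end{equation}
$(ii)$ The range of $(\Gamma_0,\Gamma_1)^\top$ is dense in $\cH^2$. \\[1mm]
$(iii)$ The operator $A_0=T\upharpoonright\ker(\Gamma_0)$ is self-adjoint.
\end{definition}

The rest of this section is standard and is used only in Theorem~\ref{coupling}. One has $S=T^*\subseteq A_0\subseteq T$. For $g\in\dom(S)$ the left-hand side of \eqref{green2} vanishes for all $f$, so $\Gamma_0g=\Gamma_1g=0$ by $(ii)$.

Let $z\in\rho(A_0)$ and $\varphi=\Gamma_0u$ with $u\in\dom(T)$. The problem $(T-z)f=0$, $\Gamma_0f=\varphi$ has the unique solution $f=u-(A_0-z)^{-1}(T-z)u$. The {\it $\gamma$-field} and the {\it Weyl function} are defined on $\ran(\Gamma_0)$ by $\gamma(z)\varphi=f$ and $M(z)\varphi=\Gamma_1f$. Applied to $\gamma(\ol z)\varphi$ and $(A_0-z)^{-1}h$, identity \eqref{green2} reads $(\gamma(\ol z)\varphi,h)=(\varphi,\Gamma_1(A_0-z)^{-1}h)$. Thus
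\begin{equation}\label{gammastar}
\gamma(\ol z)^*=\Gamma_1(A_0-z)^{-1}.
\end{equation}

\section{The Coupled Operator}\label{s3}

We work under the following assumption, which holds for any two quasi boundary triples with a common boundary space.

\begin{hypothesis}\label{h0}
The operators $T_\pm$ are densely defined in Hilbert spaces $\sH_\pm$, and the linear maps $\Gamma_0^\pm,\Gamma_1^\pm:\dom(T_\pm)\to\cH$ satisfy conditions $(i)$ and $(ii)$ of Definition~\ref{qbt}.
\end{hypothesis}

Let $T=T_+\oplus T_-$ in $\sH=\sH_+\oplus\sH_-$. The {\it jumps} of $f=(f_+,f_-)^\top\in\dom(T)$ are
\begin{equation}
[\Gamma_0f]=\Gamma_0^+f_+-\Gamma_0^-f_-,\quad
[\Gamma_1f]=\Gamma_1^+f_++\Gamma_1^-f_-.
\end{equation}
We collect them in a map $J$ and define the {\it coupled operator} $A$ by
\begin{equation}\label{A}
Jf=([\Gamma_0f],[\Gamma_1f])^\top,\quad A=T\upharpoonright\ker(J).
\end{equation}
For $g\in\dom(A)$ the traces
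\begin{equation}\label{traces}
\Upsilon_0g=\Gamma_0^\pm g_\pm,\quad \Upsilon_1g=\pm\Gamma_1^\pm g_\pm
\end{equation}
do not depend on the choice of sign. Adding the identities \eqref{green2} for $T_+$ and $T_-$ therefore gives
\begin{equation}\label{sum}
(f,Ag)-(Tf,g)=([\Gamma_0f],\Upsilon_1g)-([\Gamma_1f],\Upsilon_0g)
\end{equation}
for all $f\in\dom(T)$ and $g\in\dom(A)$.

The next result is \cite[Theorem~3.1]{BDGM}; for ordinary boundary triples the coupling goes back to \cite{DHMS00}. It tells when $A$ is self-adjoint and is not used later. The proof is the usual reduction to an equation in $\cH$ (cf.\ \cite{BL07}), carried out once for all the assertions.

\begin{theorem}\label{coupling}
Let $\{\cH,\Gamma_0^\pm,\Gamma_1^\pm\}$ be quasi boundary triples for $T_\pm$, with $A_{0,\pm}$, $\gamma_\pm$, $M_\pm$ as in Section~\ref{s2}. Put $A_0=A_{0,+}\oplus A_{0,-}$, and let $m(z)=M_+(z)+M_-(z)$ on $\ran(\Gamma_0^+)\cap\ran(\Gamma_0^-)$. Then: \\[1mm]
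$(i)$ $A$ is densely defined and symmetric. \\[1mm]
$(ii)$ A point $z\in\rho(A_0)$ is an eigenvalue of $A$ exactly when $\ker(m(z))\neq\{0\}$. \\[1mm]
$(iii)$ $A$ is self-adjoint exactly when the two inclusions
\begin{equation}\label{range}
\Gamma_1^\pm(\dom(A_{0,\pm}))\subseteq\ran(m(z))
\end{equation}
hold for one $z$, or equivalently for all $z$, in each of $\bbC_+$ and $\bbC_-$. In this case, for $z\in\rho(A)\cap\rho(A_0)$,
\begin{equation}\label{krein}
(A-z)^{-1}=(A_0-z)^{-1}-\begin{pmatrix}\gamma_+(z)\\ \gamma_-(z)\end{pmatrix}m(z)^{-1}\big(\gamma_+(\ol z)^*,\,\gamma_-(\ol z)^*\big).
\end{equation}
\end{theorem}
\begin{proof}
The operator $A$ extends $S_+\oplus S_-$, where $S_\pm=T_\pm^*$, and it is symmetric by \eqref{sum}. Fix $z\in\rho(A_0)$ and $h\in\sH$. The solutions of $(T-z)f=h$, $[\Gamma_0f]=0$ correspond bijectively to the vectors $\varphi\in\dom(m(z))$ via
\begin{equation}\label{param}
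f_\pm=(A_{0,\pm}-z)^{-1}h_\pm+\gamma_\pm(z)\varphi.
\end{equation}
By \eqref{gammastar}, the remaining condition $[\Gamma_1f]=0$ is equivalent to
\begin{equation}\label{bdry}
m(z)\varphi=-\gamma_+(\ol z)^*h_+-\gamma_-(\ol z)^*h_-.
\end{equation}
The case $h=0$ gives $(ii)$. Since $h_+$ and $h_-$ vary independently, \eqref{bdry} and \eqref{gammastar} show that $A-z$ is onto exactly when \eqref{range} holds. The range criterion for self-adjointness of a symmetric operator now gives the equivalence in $(iii)$. Solving \eqref{bdry} for $\varphi$ and inserting the result in \eqref{param} gives \eqref{krein}.
\end{proof}

\section{The Third Green Identity}\label{s4}

\begin{hypothesis}\label{h1}
Hypothesis~\ref{h0} holds, and the coupled operator $A$ in \eqref{A} is self-adjoint.
\end{hypothesis}

We first prove the identity inside $\sH$.

\begin{theorem}\label{main}
Assume Hypothesis~\ref{h1} and let $z\in\rho(A)$. Then the operators $\Upsilon_j(A-\ol z)^{-1}:\sH\to\cH$, $j=0,1$, are bounded, and the layer potentials
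\begin{equation}\label{pot}
\cS_z=\big(\Upsilon_0(A-\ol z)^{-1}\big)^*,\quad \cD_z=\big(\Upsilon_1(A-\ol z)^{-1}\big)^*
\end{equation}
satisfy
\begin{equation}\label{green3}
f=(A-z)^{-1}(T-z)f+\cD_z[\Gamma_0f]-\cS_z[\Gamma_1f],\quad f\in\dom(T).
\end{equation}
\end{theorem}
\begin{proof}
The linear map $B=(\Upsilon_1,-\Upsilon_0)^\top(A-\ol z)^{-1}$ is defined on all of $\sH$. For $g=(A-\ol z)^{-1}h$ one has $Ag=h+\ol zg$, so \eqref{sum} becomes
\begin{equation}\label{key}
\big(f-(A-z)^{-1}(T-z)f,\,h\big)=(Jf,Bh),\quad f\in\dom(T),\; h\in\sH.
\end{equation}
This means that $Jf\in\dom(B^*)$ and
\begin{equation}\label{adj}
f=(A-z)^{-1}(T-z)f+B^*Jf.
\end{equation}
The vectors $Jf$ with $f_-=0$ are dense in $\cH^2$ by condition $(ii)$. Hence $B^*$ is densely defined and $B\subseteq B^{**}$. Being everywhere defined, $B$ equals the closed operator $B^{**}$, and it is bounded by the closed graph theorem. Thus $B^*=(\cD_z,-\cS_z)$, and \eqref{adj} is \eqref{green3}.
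\end{proof}

The theorem of \cite{BDGM} is the case $z=0$, written in different notation. Let $\sH_2$ be $\dom(A)$ with the graph norm. Let $\sH_{-2}\supseteq\sH$ be its conjugate dual, with a pairing $\langle\cdot,\cdot\rangle$ on $\sH_{-2}\times\sH_2$ that extends the inner product of $\sH$. Adjoints of maps to or from $\sH_{\pm2}$ refer to this pairing. Define $\cA:\sH\to\sH_{-2}$ by $\langle\cA f,g\rangle=(f,Ag)$.

\begin{hypothesis}\label{h2}
An operator $\cG\in\cB(\sH_{-2},\sH)$ satisfies $\cG\cA f=f$ for all $f\in\dom(T)$.
\end{hypothesis}

\begin{theorem}[{\cite[Lemma~4.2 and Theorem~4.5]{BDGM}}]\label{orig}
Assume Hypotheses~\ref{h1} and \ref{h2}. Then $\Upsilon_0,\Upsilon_1\in\cB(\sH_2,\cH)$, the operators $\cS=\cG\Upsilon_0^*$ and $\cD=\cG\Upsilon_1^*$ belong to $\cB(\cH,\sH)$, and
\begin{equation}\label{green3orig}
f=\cG Tf+\cD[\Gamma_0f]-\cS[\Gamma_1f],\quad f\in\dom(T).
\end{equation}
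\end{theorem}
\begin{proof}
The adjoint $\cG^*\in\cB(\sH,\sH_2)$ satisfies $(f,A\cG^*h)=(\cG\cA f,h)=(f,h)$ for all $f$ in the dense set $\dom(T)$. So $A\cG^*=I$. A surjective self-adjoint operator is injective, whence $0\in\rho(A)$ and $\cG^*=A^{-1}$. By Theorem~\ref{main}, $\Upsilon_j=(\Upsilon_jA^{-1})A$ is bounded on $\sH_2$. Taking adjoints gives $\cG\upharpoonright\sH=A^{-1}$ and $\cG\Upsilon_j^*=(\Upsilon_jA^{-1})^*$. Hence \eqref{green3orig} is \eqref{green3} with $z=0$.
\end{proof}

\begin{remark}\label{zero}
If $0\in\rho(A)$, then $A:\sH_2\to\sH$ and its adjoint $\cA$ are isomorphisms, and one can take $\cG=\cA^{-1}$. So Hypothesis~\ref{h2} amounts to $0\in\rho(A)$. For nonreal $z$, Theorem~\ref{main} requires no assumption of this kind.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{main} has two ingredients, \eqref{sum} and the Hellinger--Toeplitz argument, and both can be recovered from the conclusion. Pairing \eqref{green3} with $(A-\ol z)g$ returns \eqref{sum}. Next, let $K$ be a symmetric operator defined on all of $\cH$. In $L^2(\bbR_\pm;\cH)$ take $T_\pm=-d^2/dx^2+1$ on $H^2(\bbR_\pm;\cH)$, with the boundary triples
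\[
\Gamma_0^\pm f_\pm=f_\pm(0),\quad \Gamma_1^\pm f_\pm=\pm\big(f_\pm'(0)+Kf_\pm(0)\big).
\]
Then $A=-d^2/dx^2+1$ on $H^2(\bbR;\cH)$ and $\Upsilon_1(e^{-x^2}\varphi)=K\varphi$. The boundedness of $\Upsilon_1$ thus implies that of $K$, which is the Hellinger--Toeplitz theorem.
\end{remark}

\section{Schr\"odinger Operators on Lipschitz Domains on Manifolds}\label{s5}

Let $X$ be a smooth, compact, connected Riemannian manifold of dimension $n$ without boundary, let $\Delta$ be its Laplace--Beltrami operator, and let $V\in L^\infty(X)$ be real-valued. Let $\Omega_+\subset X$ be a Lipschitz domain, and put $\Omega_-=X\setminus\ol{\Omega_+}$ and $\cC=\partial\Omega_\pm$. We write $\sigma$ for the surface measure on $\cC$ and $\nu^+=-\nu^-$ for the outward unit normals.

We use two textbook facts (see \cite{Ta96} and, in local coordinates, \cite{Mc00}). First, $-\Delta+V$ is self-adjoint in $L^2(X)$ on the domain $H^2(X)$, its graph norm is equivalent to the $H^2$-norm, and its resolvent is compact. Second, restriction to $\cC$ extends to bounded maps $\tau_D^\pm:H^1(\Omega_\pm)\to L^2(\cC)$, which agree on $H^1(X)$, and
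\begin{equation}\label{green1}
(\Delta u,v)+(\nabla u,\nabla v)=(\tau_N^\pm u,\tau_D^\pm v),\quad v\in H^1(\Omega_\pm),
\end{equation}
holds for $u\in H^2(\Omega_\pm)$ with $\tau_N^\pm u=\nu^\pm\cdot\tau_D^\pm\nabla u$.

Let $\dom(T_\pm)$ consist of all $u\in H^1(\Omega_\pm)$ with $\Delta u\in L^2(\Omega_\pm)$ for which \eqref{green1} holds with some $\tau_N^\pm u\in L^2(\cC)$. This weak normal derivative is unique, because restrictions of smooth functions are dense in $L^2(\cC)$. Put
\begin{equation}\label{concrete}
T_\pm=-\Delta+V,\quad \cH=L^2(\cC),\quad \Gamma_0^\pm=\tau_D^\pm,\quad \Gamma_1^\pm=-\tau_N^\pm.
\end{equation}

The density condition is supplied by the next lemma. It contains \cite[Lemma~5.2]{BDGM}, whose proof there relies on jump relations for layer potentials. For related results on the traces of $H^2$-functions on Euclidean Lipschitz domains see \cite{BM14}, \cite{GK00}.

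\begin{lemma}\label{dense}
For either sign, the pairs $(\tau_D^\pm u,\tau_N^\pm u)^\top$ with $u\in C^\infty(X)$ are dense in $L^2(\cC)^2$.
\end{lemma}
\begin{proof}
Let $(a,b)^\top$ be orthogonal to all these pairs. Choose a coordinate patch $U$ in which $\cC$ is the graph $x_n=\theta(x')$ of a Lipschitz function. The mollifications $\theta_k$ of $\theta$ converge to $\theta$ uniformly, and $d\theta_k\to d\theta$ boundedly almost everywhere. For $\chi\in C_0^\infty(U)$ put
\[
u_k(x)=\chi(x)\,(x_n-\theta_k(x')).
\]
On $\cC$ we have $u_k=\chi\,(\theta-\theta_k)\to0$ uniformly, while
\[
du_k=(\theta-\theta_k)\,d\chi+\chi\,(dx_n-d\theta_k)\longrightarrow\chi\,(dx_n-d\theta)
\]
boundedly $\sigma$-almost everywhere. Testing $(a,b)^\top$ against the traces of $u_k$ and using dominated convergence, we obtain
\[
\int_{\cC\cap U}\ol b\,w\,\chi\,d\sigma=0,\quad\text{where } w=(dx_n-d\theta)(\nu^\pm).
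\]
The covector $dx_n-d\theta$ is nonzero and annihilates the tangent space of $\cC$, so $w\neq0$ almost everywhere. Since $\chi$ and $U$ are arbitrary, $b=0$. Then $a$ is orthogonal to the restrictions of all smooth functions, so $a=0$.
\end{proof}

\begin{theorem}\label{manifold}
The data \eqref{concrete} satisfy Hypothesis~\ref{h1}, and $A=-\Delta+V$ with $\dom(A)=H^2(X)$. For all $z\in\rho(A)$ and $f\in\dom(T)$,
\begin{equation}\label{final}
f=(A-z)^{-1}(T-z)f+\cD_z(\tau_D^+f_+-\tau_D^-f_-)+\cS_z(\tau_N^+f_++\tau_N^-f_-).
\end{equation}
If $V\geq0$ and $V\neq0$ in $L^\infty(X)$, then $-\Delta+V:L^2(X)\to H^{-2}(X)$ has a bounded inverse $\cG$, and \eqref{green3orig} holds.
\end{theorem}
\begin{proof}
Subtracting two instances of \eqref{green1} gives \eqref{green2}, and Lemma~\ref{dense} gives the density condition. By \eqref{sum}, $A$ is symmetric. Functions in $H^2(X)$ have no jumps, so $A$ extends the self-adjoint operator $-\Delta+V$ on $H^2(X)$ and therefore equals it. (This step is the same as in \cite{BDGM}.) Theorem~\ref{main} now gives \eqref{final}.

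Suppose that $V\geq0$ and $V\neq0$. If $Au=0$, then $\|\nabla u\|^2+(u,Vu)=0$, so $u$ is constant and hence zero. As the resolvent is compact, $0\in\rho(A)$. Since $\sH_{\pm2}=H^{\pm2}(X)$, Remark~\ref{zero} and Theorem~\ref{orig} give the last assertion.
\end{proof}

In \cite[Theorem~5.7]{BDGM} the identity is stated for $f_\pm\in H^{3/2}(\Omega_\pm)$ with $\Delta f_\pm\in L^2(\Omega_\pm)$. That statement presupposes the endpoint trace theorem of \cite{BGM25}, by which the weak normal derivative of such a function lies in $L^2(\cC)$. These functions therefore belong to our $\dom(T_\pm)$, and Theorem~\ref{manifold} includes that result. The endpoint theorem enters only in this comparison of domains.

\end{document}
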